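\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bE{{\mathbb E}}
\newcommand\OO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cL{{\mathcal L}}
\newcommand\td{{\rm td}}
\newcommand\RR{{\rm RR}}
\newcommand\Sym{{\rm Sym}}
\newcommand\Sp{{\rm Sp}}
\newcommand\ev{{\rm ev}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sigmabar{{\overline{\sigma}}}

\title[Coefficients and roots of Riemann--Roch polynomials]{Bernstein positivity, roots and log concavity of Riemann--Roch polynomials of hyperk\"ahler manifolds}
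\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$. Jiang proved that its Riemann--Roch polynomial has positive coefficients, and conjectured that the coefficients are log concave and that the roots are real. Write $-2m_X$ for the mean of the roots.

We prove the stronger statement that the coefficients in the Bernstein basis $q^k(q+4m_X)^{n-k}$ are positive. We also show that every complex root is $O(m_X\log n)$, and that the log concavity inequality holds for at least half of all indices and for each of the top $cn/\log n$ indices. The constants are absolute.

The main new tool is a Khovanskii--Teissier inequality on the holonomy frame bundle of $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\it hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. Its complex dimension is an even number $2n$. Very few deformation types are known, and a basic problem is to decide which numerical features of these examples are forced by the definition. This paper deals with that problem for the Riemann--Roch polynomial.

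\subsection{Coefficients and roots of Riemann--Roch polynomials}
By Huybrechts \cite{huy}, there is a polynomial
$$\RR_X(q)=\sum_{k=0}^n r_kq^k\in\mathbb Q[q]$$
with $\chi(L)=\RR_X(q_X(c_1(L)))$ for all line bundles $L$ on all deformations of $X$. Here $q_X$ is the Beauville--Bogomolov--Fujiki form. Jiang \cite[Theorem~1.1]{jiang} proved that $r_k>0$ for all $k$. We put
$$m_X=\frac{r_{n-1}}{2nr_n},$$
so that the mean of the roots of $\RR_X$ is $-2m_X$.

\begin{example}\label{ex known}
Two polynomials occur in the known examples (see \cite{ortiz}):
\begin{enumerate}
\item $\binom{q/2+n+1}{n}$, with $m_X=\frac{n+3}2$ and roots $-4,-6,\dots,-2n-2$;
\item $(n+1)\binom{q/2+n}{n}$, with $m_X=\frac{n+1}2$ and roots $-2,-4,\dots,-2n$.
\end{enumerate}
\end{example}

\begin{conj}[{Jiang, R\'ios Ortiz; \cite[Conjecture~1.3(1),(2)]{jiang}}]\label{conj}
For every hyperk\"ahler manifold $X$,
\begin{enumerate}
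\item $r_k^2\geq r_{k-1}r_{k+1}$ for $1\leq k\leq n-1$;
\item $\RR_X$ has only real roots.
\end{enumerate}
\end{conj}

The conjecture is known for $n\leq2$ \cite[Section~2]{DJ}. Beckmann and Song \cite{BS} and Sawon \cite{sawon} showed that the first strict Newton inequality for $\RR_X$ implies a bound on $b_2(X)$. In arbitrary dimension, Debarre \cite[Proposition~2.1]{DJ} deduced the symmetry $\RR_X(-q-4m_X)=(-1)^n\RR_X(q)$ from a formula of Nieper-Wi{\ss}kirchen \cite{nieper}. Jiang \cite[Proposition~A.1]{DJ} refined his theorem by writing $\RR_X$ as a non-negative combination of Chebyshev polynomials (Theorem~\ref{thm cheb} below). This refinement bounds the ratios $r_k/r_n$ only from below. It allows arbitrarily large roots, and it allows log concavity to fail already for $k=n-1$.

Our first result strengthens Jiang's theorem in a way that also gives bounds from above.

\begin{thm}\label{main1}
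Let $X$ be a hyperk\"ahler manifold of dimension $2n$. Then there are positive rational numbers $b_k=b_{n-k}$ such that
$$\RR_X(q)=\sum_{k=0}^n b_k\,q^k(q+4m_X)^{n-k}.$$
\end{thm}

By the symmetry, Conjecture~\ref{conj}(2) says that all roots lie in $[-4m_X,0]$. Theorem~\ref{main1} says that $\RR_X$ is an interior point of the convex cone spanned by the monic polynomials of degree $n$ with this property. Example~\ref{ex known}(2) shows that $4$ cannot be replaced by a smaller absolute constant. One consequence is the lower bound $\int\td^{1/2}(X)\geq 2(n+1)/4^n$ (Corollary~\ref{cor bounds}).

Next we locate the complex roots. Throughout the paper,
$$L_n=1+\log n.$$

\begin{thm}\label{main2}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$. Then every root $q\in\bC$ of $\RR_X$ satisfies
$$|q+2m_X|<2560\,L_n\,m_X.$$
\end{thm}

In Example~\ref{ex known} the largest value of $|q+2m_X|/m_X$ tends to $2$, so the order of this bound is correct up to the logarithm. Finally, we prove a part of Conjecture~\ref{conj}(1).

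\begin{thm}\label{main3}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq4$. Consider the inequalities $r_k^2>r_{k-1}r_{k+1}$, $1\leq k\leq n-1$.
\begin{enumerate}
\item For every $1\leq l\leq n-1$, at least half of those with $k\geq l$ hold.
\item All of those with $k\geq n+1-10^{-5}\,n/L_n$ hold.
\end{enumerate}
\end{thm}

These theorems need no hypothesis on $b_2(X)$ and no Lagrangian fibration. The constants $2560$ and $10^{-5}$ have not been optimized, so Theorems~\ref{main2} and~\ref{main3}(2) are of interest for large $n$. We do not prove Conjecture~\ref{conj} in full; Remark~\ref{rem gap} explains where the method stops.

\subsection{A Khovanskii--Teissier inequality on the frame bundle}
Choose a hyperk\"ahler metric on $X$, and let $P\to X$ be the bundle of $\Sp(n)$-frames. On $P$ the components of the curvature tensor become closed horizontal $(0,1)$-forms. Suitable quadratic expressions in them are closed $(0,2)$-forms which are semipositive in the quaternionic sense of \cite{alesker, verbitsky}. We show that such forms behave like nef classes. In the statement, $V$ is a normalized integral over $P$; see Section~\ref{sec pre} for the definitions.

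\begin{thm}\label{main4}
Let $n\geq 2$. Let $\alpha,\alpha_1,\dots,\alpha_{n-2}$ be closed semipositive horizontal $(0,2)$-forms on $P$, let $\beta$ be a closed real one, and put $\Psi=\alpha_1\cdots\alpha_{n-2}$. Then
$$V(\alpha\beta\Psi)^2\geq V(\alpha^2\Psi)\,V(\beta^2\Psi).$$
\end{thm}

For forms coming from $X$ this says nothing, because $h^{0,2}(X)=1$. On $P$ it bounds high powers of the curvature in terms of its $L^2$-norm. The proof follows the classical argument for K\"ahler forms (see \cite{gromov}). The operator that appears is not elliptic, but it is hypoelliptic because the holonomy group is all of $\Sp(n)$.

To apply Theorem~\ref{main4}, we write $\td^{1/2}(X)$ as a Gaussian average. This is a version of L\'evy's area formula, whose relation to the $\hat A$-class is familiar from Bismut's work \cite{bismut}. The pointwise positivity that we get in this way is of the same kind as the positivity of signed Segre forms found by Fu, Wang, Wang and Zheng \cite[Section~2]{FWWZ}. Together with the key identity of Jiang's paper (Theorem~\ref{thm wheel} below), it gives Theorem~\ref{main1}.

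For the roots we use the Duflo-type theorem of Kontsevich and Calaque--Van den Bergh \cite{CVdB}. It sends the Segre class and the Chern class of $X$ to two mutually inverse truncated power series. We bound both by Theorem~\ref{main4}. Neither can then vanish on a large disc, and this controls their logarithms, as in the classical proofs of the theorems of Cram\'er and Raikov in probability.

Section~\ref{sec pre} fixes the notation and recalls the results that we use. Theorem~\ref{main4} is proved in Section~\ref{sec KT}. Section~\ref{sec gauss} contains the Gaussian formula and the estimates for Segre and Chern classes. Theorems~\ref{main1}--\ref{main3} are deduced in Section~\ref{sec final}, with the help of two elementary lemmas from the appendix.

\section{Preliminaries}\label{sec pre}

From now on $X$ is a hyperk\"ahler manifold of dimension $2n$, and $i=\sqrt{-1}$. Wedge signs are often omitted.

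\subsection{Characteristic values and Todd classes}
The quadratic form $\lambda=q_X/m_X$ is the {\it characteristic value} of Nieper-Wi{\ss}kirchen \cite{nieper}; see \cite[Section~2]{DJ}. Put
$$Q_X(T)=\RR_X(m_XT),\qquad A_X=\int\td^{1/2}(X),\qquad h=\frac{\sigmabar}{\lambda(\sigma+\sigmabar)}.$$
Then $h$ is a positive multiple of $\sigmabar$, and $\lambda(\sigma+Th)=T$. The Fujiki relations and \cite[(4.1)]{jiang} give
\begin{equation}\label{eq Q}
Q_X(T)=\int\td(X)\exp(\sigma+Th),\qquad A_X=\frac1{n!^2}\int\sigma^nh^n>0.
\end{equation}
Recall also that $H^*(X,\OO_X)=\bC[h]/(h^{n+1})$ \cite{beauville}.

Let $\delta\colon\Omega_X^p\to\Omega_X^{p-2}$ be the contraction with the bivector dual to $\sigma$, normalized by $\delta\sigma=n$. We use two theorems of Jiang. The first comes from the wheeling theorem \cite{BLT}, along the lines of \cite{HS, nieper}.

\begin{thm}[{\cite[Corollary~3.19 and Remark~2.7]{jiang}}]\label{thm wheel}
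In $H^*(X,\Omega_X^*)$ we have $\delta(\td^{1/2}(X))=h\,\td^{1/2}(X)$.
\end{thm}

\begin{thm}[{\cite[Proposition~A.1]{DJ}}]\label{thm cheb}
If $n\geq2$, there are numbers $C_N\geq0$, vanishing when $n-N$ is odd, such that
$$Q_X(T)=\sum_{N=0}^nC_N\sum_{k=0}^N\binom{N+k+1}{2k+1}T^k.$$
\end{thm}

\subsection{Some quaternionic linear algebra}
Let $E=\bC^{2n}$, with orthonormal basis $e_1,\dots,e_{2n}$ and dual basis $\psi^1,\dots,\psi^{2n}$. Let $J$ be the antilinear map with $Je_{2l-1}=e_{2l}$ and $J^2=-1$, and let $\epsilon=\sum_l\psi^{2l-1}\psi^{2l}$. The Hermitian product is $\langle x,y\rangle=\epsilon(x,Jy)$.

The formula $(\tau\phi)(x_1,\dots,x_q)=\overline{\phi(Jx_1,\dots,Jx_q)}$ defines an antilinear automorphism of $\bigwedge E^*$. A $2$-form $\alpha$ is {\it real} if $\tau\alpha=\alpha$. A real $2$-form is {\it semipositive} (resp. {\it positive}) if $\alpha(x,Jx)\geq0$ (resp. $>0$) for all $x\neq0$. For example, $\epsilon$ is positive. For $\phi\in E^*$ the form $\tau\phi\wedge\phi$ is semipositive, since its value on $(x,Jx)$ is $|\phi(x)|^2+|\phi(Jx)|^2$.

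Real $2$-forms correspond to hyperhermitian $n\times n$ matrices, and $\alpha^n/\epsilon^n$ is the Moore determinant. The next lemma restates the positivity of mixed discriminants of such matrices and the Alexandrov inequality for them. Forms of top degree are compared after division by $\epsilon^n$.

\begin{lem}[{\cite[Section~1.1]{alesker}}]\label{lem pointwise}
\leavevmode
\begin{enumerate}
\item A product of $n$ semipositive forms is non-negative. It is positive if one factor is non-zero and the other factors are positive.
\item If $\alpha$ is positive, $\beta$ is real, and $\Psi$ is a product of $n-2$ positive forms, then $(\alpha\beta\Psi)^2\geq(\alpha^2\Psi)(\beta^2\Psi)$.
\end{enumerate}
\end{lem}

We give $\Sym^2E\subset E\otimes E$ the induced norm, and write $xy=\frac12(x\otimes y+y\otimes x)$ and $\bar A=(J\otimes J)A$. The {\it real} tensors $A=\bar A$ form the adjoint representation of $\Sp(n)$. For $z\in E$ put
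$$\mu(z)=i\,z\cdot Jz.$$
This tensor is real, $\mu(Jz)=-\mu(z)$, and $|\mu(z)|^2=|z|^4/2$. The $\mu(e_{2l-1})$ form an orthogonal basis of a Cartan subalgebra, and the Weyl group changes their signs. So every real $A$ can be written as
\begin{equation}\label{eq spectral}
A=\sum_{l=1}^n\mu(v_l)\quad\text{with}\quad\sum_{l=1}^n|v_l|^2\leq\sqrt{2n}\,|A|.
\end{equation}

\subsection{Forms on the frame bundle}
Fix a Ricci-flat K\"ahler metric on $X$. Its holonomy group is $\Sp(n)$ \cite{beauville}. After rescaling $\sigma$, the isometries $u\colon E\to T^{1,0}_xX$ with $u^*\sigma=\epsilon$ form a principal $\Sp(n)$-bundle $P\to X$. It is compact and connected. We give it the probability measure induced by the Riemannian volume and the Haar measure.

Let $R$ be the curvature form of $T^{1,0}X$ {\it divided by $4\pi^2$}. It is standard that the tensor
$$\mathsf R(x,y,z,w)=\sigma\big(R(ux,\overline{uJw})uy,uz\big)\qquad(x,y,z,w\in E),$$
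which depends on $u\in P$, is totally symmetric and satisfies
$$\mathsf R(Jx,Jy,Jz,Jw)=\overline{\mathsf R(x,y,z,w)}.$$

For $x\in E$, let $Z_x$ and $W_x$ be the horizontal complex vector fields on $P$ lifting $ux$ and $\overline{uJx}$. They are complex linear in $x$, have divergence zero, and span the complexified horizontal distribution. The connection is torsion free, so their brackets are the vertical fields given by the curvature. Hence
\begin{equation}\label{eq brackets}
[Z_x,Z_y]=[W_x,W_y]=0,\qquad[Z_x,W_y]=[Z_y,W_x].
\end{equation}

Put $\cA^q=C^\infty(P,\bigwedge^qE^*)$. Evaluation on the $W_x$ identifies the horizontal $(0,q)$-forms on $P$ with $\cA^q$. Define
$$d'=\sum_a\psi^a\wedge W_{e_a},\qquad d''=\sum_a\psi^a\wedge Z_{e_a}.$$
From \eqref{eq brackets} and the definitions we get
$$d'^2=d''^2=d'd''+d''d'=0,\qquad\tau d'=-d''\tau,\qquad\tau d''=d'\tau.$$
The words {\it closed} and {\it exact} refer to $d'$, and $\equiv$ means equality modulo exact forms. A closed real $2$-form is also $d''$-closed, and $d'd''f$ is real if $f$ is a real function.

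A $(0,q)$-form on $X$ with values in a holomorphic tensor bundle has components in $\cA^q$ with respect to the frame $u$, and $\bar\partial$ acts on them by $d'$. In particular $\sigmabar$ becomes $\epsilon$, so $h\in\cA^2$ is constant and positive.

\begin{definition}
For $\gamma\in\cA^{2k}$ with $0\leq k\leq n$, define $V(\gamma)\in\bC$ by
$$\int_P\gamma\,h^{n-k}=V(\gamma)\,h^n.$$
\end{definition}

Thus $V(h^k)=1$, and $V$ vanishes on the images of $d'$ and $d''$.

\subsection{Forms built from the curvature}
Put $\theta(x,y,z)=\mathsf R(x,y,z,\cdot)\in\cA^1$. These forms are closed by the Bianchi identity. We extend the notation linearly to $\theta(A,z)$ for $A\in\Sym^2E$, and define
$$t(A,B)=\frac12\sum_{a=1}^{2n}\theta(A,e_a)\wedge\theta(B,Je_a)\in\cA^2.$$

\begin{lem}\label{lem t}
The form $t(A,B)$ is closed and is symmetric in $A,B$. Moreover:
\begin{enumerate}
\item $t(A,\bar A)$ is semipositive;
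\item $V(t(A,\bar A))=\kappa|A|^2$ for a constant $\kappa$ independent of $A$;
\item $t(xy,zw)+t(xz,yw)+t(xw,yz)\equiv0$ for all $x,y,z,w\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Closedness is clear, and the symmetry holds because $\sum_ae_a\otimes Je_a$ is skew. For $\phi_a=\theta(A,e_a)$ we have $\tau\phi_a=-\theta(\bar A,Je_a)$. So $t(A,\bar A)=\frac12\sum_a\tau\phi_a\wedge\phi_a$, which proves (1). The Hermitian form $V(t(A,\bar B))$ is $\Sp(n)$-invariant and $\Sym^2E$ is irreducible, which proves (2). Statement (3) is the Jacobi identity for the Atiyah class \cite{kapranov}, written in components. Explicitly, commuting $d'$ with $Z_x$ shows that $d'(Z_x\theta(x,x,x))$ is a non-zero constant multiple of $t(xx,xx)$, and (3) follows by polarization.
\end{proof}

\section{The Khovanskii--Teissier inequality}\label{sec KT}

In this section we prove Theorem~\ref{main4} and derive from it a bound for powers of the forms $t(A,B)$.

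\begin{proof}[Proof of Theorem~\ref{main4}]
By adding small multiples of $h$ and passing to the limit, we may assume that $\alpha$ and the $\alpha_l$ are positive. By subtracting a multiple of $\alpha$ from $\beta$, we may assume that $V(\alpha\beta\Psi)=0$. We must show that $V(\beta^2\Psi)\leq0$.

Consider the operator
$$\cL f=\frac{d'd''f\wedge\alpha\Psi}{h^n}$$
on real functions on $P$. As $\alpha\Psi$ is killed by $d'$ and $d''$, integration by parts gives
$$-\int_Pg\,\cL f=V(d'g\wedge d''f\wedge\alpha\Psi)=V(d'f\wedge d''g\wedge\alpha\Psi).$$
We have $d'f\wedge d''f=\tau(d'f)\wedge d'f$. By Lemma~\ref{lem pointwise}(1), the integrand for $g=f$ is therefore a positive definite quadratic form in the horizontal part of $df$. Hence $\cL$ is symmetric, and locally $\cL=-\sum_lY_l^*Y_l$ for a real frame $(Y_l)$ of the horizontal distribution.

The vertical parts of the iterated brackets of the fields $Z_x,W_y$ are given by the curvature and its covariant derivatives. The metric is real analytic, so at every point these span the holonomy algebra $\mathfrak{sp}(n)$ \cite[II.10 and III.9]{KN}. Thus the horizontal distribution is bracket generating, and $\cL$ is hypoelliptic by H\"ormander's theorem \cite{hormander}.

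Suppose that $g\in L^2(P)$ is orthogonal to $\cL(C^\infty(P))$. Then $\cL g=0$ as a distribution, so $g$ is smooth. From $\int_Pg\,\cL g=0$ we see that all horizontal derivatives of $g$ vanish, and so $g$ is constant. It follows that $\cL(C^\infty(P))$ is dense in the space of $L^2$-functions of mean zero.

The function $\alpha\beta\Psi/h^n$ has mean zero. So there are smooth real functions $f_l$ such that the real forms $\beta_l=\beta+d'd''f_l$ satisfy $\alpha\beta_l\Psi/h^n\to0$ in $L^2(P)$. By Lemma~\ref{lem pointwise}(2),
$$V(\beta^2\Psi)=V(\beta_l^2\Psi)\leq\int_P\frac{(\alpha\beta_l\Psi/h^n)^2}{\alpha^2\Psi/h^n}.$$
The denominator has a positive lower bound, so the right-hand side tends to $0$.
\end{proof}

\begin{cor}\label{cor maclaurin}
If $\alpha\in\cA^2$ is closed and semipositive, then $V(\alpha^k)\leq V(\alpha)^k$ for $0\leq k\leq n$.
\end{cor}

\begin{proof}
We may assume that $\alpha$ is positive and $n\geq2$. Theorem~\ref{main4} with $\beta=h$ and $\Psi=\alpha^{k-1}h^{n-k-1}$ shows that the positive sequence $V(\alpha^k)$ is log concave. Its initial term is $1$.
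\end{proof}

\begin{cor}\label{cor tAB}
Let $A,B\in\Sym^2E$ and $0\leq k\leq n$. For every $c>0$,
\begin{equation}\label{eq polar}
|V(t(A,B)^k)|\leq V\big((c\,t(A,\bar A)+c^{-1}t(B,\bar B))^k\big).
\end{equation}
Consequently $|V(t(A,B)^k)|\leq(2\kappa|A||B|)^k$.
\end{cor}

\begin{proof}
By rescaling $A$ and $B$ we may take $c=1$. For $0\leq l\leq3$ put $D_l=A+i^l\bar B$ and $\gamma_l=\frac14t(D_l,\bar D_l)$. These forms are semipositive, and
$$\sum_li^l\gamma_l=t(A,B),\qquad\sum_l\gamma_l=t(A,\bar A)+t(B,\bar B).$$
By Lemma~\ref{lem pointwise}(1), $V$ is non-negative on every monomial in the $\gamma_l$. Expanding the $k$-th powers gives \eqref{eq polar}. By Corollary~\ref{cor maclaurin}, its right-hand side is at most $\kappa^k(c|A|^2+c^{-1}|B|^2)^k$. Now take the infimum over $c$.
\end{proof}

\section{A Gaussian formula for $\td^{1/2}(X)$}\label{sec gauss}

\subsection{The formula}
Let $z$ be a standard complex Gaussian vector in a Hermitian space, and let $M$ be a matrix whose entries are even forms of positive degree. Then
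\begin{equation}\label{eq gaussdet}
\bE\exp(-\langle Mz,z\rangle)=\det(1+M)^{-1},
\end{equation}
since this is an identity of power series in the entries of $M$. We write $\|\cdot\|_k$ for the $L^k$-norm of a random variable. If $z$ takes values in $E$, then $\bE|z|^{2k}=2n(2n+1)\cdots(2n+k-1)$, so
\begin{equation}\label{eq moments}
\big\||z|^2\big\|_k\leq2n+k.
\end{equation}

\begin{definition}
Let $z_1,z_2,\dots$ be independent standard Gaussian vectors in $E$. Put
$$\xi=\sum_{m=1}^\infty\frac{\mu(z_m)}m,$$
and let $\xi'$ be an independent copy of $\xi$.
\end{definition}

The summands are real, independent and symmetrically distributed. The series converges almost surely, and in every $L^k$ by Khintchine's inequality.

Let $e^1,\dots,e^{2n}$ be the horizontal $(1,0)$-forms on $P$ dual to the $Z_{e_a}$, so that $\sigma=\sum_le^{2l-1}e^{2l}$. For $A\in\Sym^2E$ consider the $(1,1)$-form
$$\eta_A=\sum_ae^a\wedge\theta(A,e_a).$$
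Viewing $R$ as a matrix of forms on $P$, we have $\epsilon(Ry,z)=\eta_{yz}$. In particular $-\langle Rz,z\rangle=i\eta_{\mu(z)}$.

\begin{lem}\label{lem levy}
The Chern--Weil form of $\td^{1/2}(X)$ is
$$\exp\bigg(\sum_{k\geq2\ \mathrm{even}}\frac{\zeta(k)}k\tr R^k\bigg)=\prod_{m=1}^\infty\det(1+R/m)^{-1}=\bE\exp(i\eta_\xi),$$
where $\zeta$ is the Riemann zeta function.
\end{lem}

\begin{proof}
The form in question is $\det^{1/2}\big(\frac{x/2}{\sinh(x/2)}\big)$ at $x=2\pi iR$. By the product formula for $\sinh$, it equals $\prod_m\det(1-R^2/m^2)^{-1/2}$. The traces of odd powers of $R$ vanish, which gives the first two expressions. The third follows from \eqref{eq gaussdet} and independence.
\end{proof}

\begin{lem}\label{lem square}
We have $\delta\exp(i\eta_A)=t(A,A)\exp(i\eta_A)$. The part of $\exp(\sigma+i\eta_A)$ of holomorphic degree $2n$ is $\frac{\sigma^n}{n!}\exp(t(A,A))$.
\end{lem}

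\begin{proof}
With $\phi_a=\theta(A,e_a)$ we have $t(A,A)=\sum_l\phi_{2l-1}\phi_{2l}$ and
$$\exp(i\eta_A)=\prod_{l=1}^n\big(1+ie^{2l-1}\phi_{2l-1}+ie^{2l}\phi_{2l}+e^{2l-1}e^{2l}\phi_{2l-1}\phi_{2l}\big).$$
Contracting the $l$-th factor gives $\phi_{2l-1}\phi_{2l}$, which is also the product of that factor with $\phi_{2l-1}\phi_{2l}$. This proves the first claim. After multiplying the $l$-th factor by $1+e^{2l-1}e^{2l}$, the coefficient of $e^{2l-1}e^{2l}$ is $1+\phi_{2l-1}\phi_{2l}$. This proves the second.
\end{proof}

Theorem~\ref{thm wheel} now takes a simple form: under $\bE V$, the random form $t(\xi,\xi)$ can be replaced by $h$.

\begin{prop}\label{prop ward}
Let $f$ be a polynomial in the forms $\theta(\xi,e_b)$ whose coefficients are closed elements of $\cA^*$ not depending on $\xi$. If $f$ has total degree $2l$ and $a+l\leq n$, then
$$\bE\,V(t(\xi,\xi)^af)=\bE\,V(h^af).$$
In particular,
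\begin{equation}\label{eq kappa}
\kappa=\frac6{\pi^2n(2n+1)}\leq\frac1{3n^2}.
\end{equation}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem levy} and~\ref{lem square}, the form $\bE[t(\xi,\xi)^a\exp(i\eta_\xi)]$ represents $\delta^a(\td^{1/2}(X))$. By Theorem~\ref{thm wheel}, it differs from $h^a\,\bE\exp(i\eta_\xi)$ by a $\bar\partial$-exact form. Taking the coefficient of $e^{b_1}\cdots e^{b_p}$ gives
$$\bE[t(\xi,\xi)^a\theta(\xi,e_{b_1})\cdots\theta(\xi,e_{b_p})]\equiv h^a\,\bE[\theta(\xi,e_{b_1})\cdots\theta(\xi,e_{b_p})].$$
Multiply by a closed form and apply $V$ to get the first assertion. For $a=1$ and $f=1$ it says that $\kappa\,\bE|\xi|^2=1$, and $\bE|\xi|^2=\zeta(2)n(2n+1)$.
\end{proof}

\begin{prop}\label{prop RR}
Put $\alpha_\pm=t(\xi\pm\xi',\xi\pm\xi')$. Then
\begin{align}
Q_X(T)/A_X&=\bE\,V\big((Th+\alpha_+)^n\big)\label{eq RR1}\\
&=\bE\,V\big(((T+2)h+2t(\xi,\xi'))^n\big)\label{eq RR2}\\
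&=4^{-n}\,\bE\,V\big((T\alpha_-+(T+4)\alpha_+)^n\big).\label{eq RR3}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem levy}, $\td(X)$ is represented by $\bE\exp(i\eta_{\xi+\xi'})$. So \eqref{eq RR1} follows from \eqref{eq Q} and Lemma~\ref{lem square}.

All three integrands are polynomials in $h$, $t(\xi,\xi)$, $t(\xi',\xi')$ and $t(\xi,\xi')$. Apply Proposition~\ref{prop ward} first with $\xi'$ fixed, and then to $\xi'$ with $\xi$ fixed. This replaces $t(\xi,\xi)$ and $t(\xi',\xi')$ by $h$, and hence $\alpha_\pm$ by $2h\pm2t(\xi,\xi')$. Both \eqref{eq RR1} and \eqref{eq RR3} then become \eqref{eq RR2}.
\end{proof}

\subsection{A ring homomorphism}
For $A\in\Sym^2E$, let $\ev_A$ be the algebra homomorphism from horizontal forms on $P$ to $\cA^*$ which is the identity on $\cA^*$ and sends $e^a$ to $-\theta(A,Je_a)$. Then
\begin{equation}\label{eq ev}
\ev_A(\eta_B)=2t(A,B),\qquad\ev_A(\sigma)=t(A,A).
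\end{equation}

\begin{prop}\label{prop duflo}
The map $\gamma\mapsto\bE\,\ev_\xi(\gamma)$ induces a ring homomorphism
$$\rho\colon\bigoplus_{k,l}H^{2l}(X,\Omega_X^{2k})\to H^*(X,\OO_X)=\bC[h]/(h^{n+1}).$$
\end{prop}

\begin{proof}
By \cite[Corollary~1.4]{CVdB}, which applies to complex manifolds, contraction with $\td^{1/2}(X)$ followed by the Hochschild--Kostant--Rosenberg map is a ring isomorphism from $H^*(X,\bigwedge T_X)$ to the hypercohomology of the complex of polydifferential operators. The projection of this complex onto its term $\OO_X$ is a morphism of sheaves of differential graded algebras. Identify $T_X$ with $\Omega_X$ by $\sigma$. We get a ring homomorphism $\rho'$ to $H^*(X,\OO_X)$. On $H^{2l}(X,\Omega_X^{2k})$ it is the contraction of all holomorphic indices with those of $\td^{1/2}_{2k}$, up to a non-zero factor depending only on $k$.

If $\gamma$ has type $(2k,2l)$, then $\ev_A(\gamma)$ is, up to such a factor, the contraction of all holomorphic indices of $\gamma$ with those of $\eta_A^{2k}$. By Lemma~\ref{lem levy}, $\rho$ is therefore well defined, and $\rho=a_k\rho'$ on $H^{2l}(X,\Omega_X^{2k})$ for constants $a_k\neq0$. By \eqref{eq ev} and Proposition~\ref{prop ward}, $\rho(\sigma^k)=h^k\neq0$ for $0\leq k\leq n$. Hence $a_k=a_1^k$, and $\rho$ is multiplicative.
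\end{proof}

Define numbers $F_k$ and $G_k$ by
$$\rho\big(\det(1+R)^{-1}\big)=\sum_{k=0}^nF_kh^k,\qquad\rho\big(\det(1+R)\big)=\sum_{k=0}^nG_kh^k.$$
Up to a rescaling in each degree, these are the images of the total Segre class and the total Chern class of $X$. Note that $F_0=G_0=1$. To compute them we use that a closed $(0,2k)$-form $\gamma$ on $X$ has class $V(\gamma)h^k$.

\subsection{Estimates for Segre and Chern classes}

\begin{prop}\label{prop segre}
For $1\leq k\leq n$ we have $|F_k|\leq5^k/k!$.
\end{prop}

\begin{proof}
Let $z$ be a standard Gaussian vector in $E$, independent of $\xi$. By \eqref{eq gaussdet} and \eqref{eq ev},
$$k!\,F_k=(2i)^k\,\bE\,V(t(\xi,\mu(z))^k).$$
Fix $B\in\Sym^2E$ and $c>0$. By \eqref{eq polar}, Proposition~\ref{prop ward} and Corollary~\ref{cor maclaurin},
$$\bE\,|V(t(\xi,B)^k)|\leq V\big((ch+c^{-1}t(B,\bar B))^k\big)\leq(c+c^{-1}\kappa|B|^2)^k.$$
The infimum over $c$ is $(2\sqrt\kappa\,|B|)^k$. Take $B=\mu(z)$. By \eqref{eq moments} and \eqref{eq kappa},
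$$k!\,|F_k|\leq\big(4\sqrt\kappa\cdot3n/\sqrt2\big)^k\leq(12/\sqrt6)^k\leq5^k.\qedhere$$
\end{proof}

Formula \eqref{eq gaussdet} produces only inverse determinants. To reach the Chern class, we use the Jacobi identity to factor the relevant matrix into two matrices of odd forms. Exchanging the factors inverts the determinant. Below, $[\gamma]_{2k}$ denotes the component of $\gamma$ in $\cA^{2k}$.

\begin{lem}\label{lem det}
Let $A=\sum_l\mu(v_l)$ be a finite sum, and put $\nu=\sum_l|v_l|^2$. For $1\leq k\leq n$,
$$\big|V\big([\det(1+\ev_AR)]_{2k}\big)\big|\leq\frac{(8\nu/n)^k}{k!}.$$
\end{lem}

\begin{proof}
For $x\in E$, let $\Theta_x$ be the matrix with entries in $\cA^1$ defined by $\epsilon(\Theta_xy,z)=\theta(x,y,z)$. Then $\Theta_xy=\sum_a\theta(x,y,Je_a)e_a$, and so
\begin{equation}\label{eq ThTh}
\epsilon(\Theta_x\Theta_{x'}y,z)=2t(xz,x'y).
\end{equation}
On the other hand, $\epsilon((\ev_{xx'}R)y,z)=2t(xx',yz)$ by \eqref{eq ev}. Lemma~\ref{lem t}(3) gives, entry by entry,
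$$\ev_{xx'}R\equiv-\Theta_x\Theta_{x'}-\Theta_{x'}\Theta_x.$$
Let $(x_s,x'_s)$ run through the pairs $(-iv_l,Jv_l)$ and $(Jv_l,-iv_l)$. Let $U$ be the block row $(\Theta_{x_s})_s$ and $U'$ the block column $(\Theta_{x'_s})_s$. As $\ev_AR$ is linear in $A$, we get
$$\ev_AR\equiv UU',\qquad\sum_s|x_s|^2=\sum_s|x'_s|^2=2\nu.$$
All entries are closed, so $\det(1+\ev_AR)\equiv\det(1+UU')$.

The entries of $U$ and $U'$ are odd. Hence $\tr(UU')^p=-\tr(U'U)^p$ for all $p\geq1$, and therefore
$$\det(1+UU')=\det(1+U'U)^{-1}.$$
Let $y_s$ be independent standard Gaussian vectors in $E$, and put $B=\sum_sx_s\cdot y_s$ and $B'=\sum_sx'_s\cdot Jy_s$. By \eqref{eq gaussdet} and \eqref{eq ThTh},
$$\det(1+U'U)^{-1}=\bE\exp(-2t(B',B)).$$
By Corollary~\ref{cor tAB}, the quantity to be estimated is at most
$$\frac{(4\kappa)^k}{k!}\,\bE\big(|B|^k|B'|^k\big).$$

We have $|B|^2\leq|\sum_sx_s\otimes y_s|^2$. The right-hand side has the same law as $\sum_sa_s|y_s|^2$, where the $a_s\geq0$ are the eigenvalues of the Gram matrix of the $x_s$. Their sum is $2\nu$. So Minkowski's inequality and \eqref{eq moments} give $\||B|^2\|_k\leq6n\nu$. The same holds for $B'$. By the Cauchy--Schwarz inequality, $\bE(|B|^k|B'|^k)\leq(6n\nu)^k$, and we conclude by \eqref{eq kappa}.
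\end{proof}

\begin{prop}\label{prop chern}
For $1\leq k\leq n$ we have $|G_k|\leq(72L_n)^k/k!$.
\end{prop}

\begin{proof}
By definition $G_k=\bE\,V([\det(1+\ev_\xi R)]_{2k})$. Write
$$\xi=\sum_{m\leq n^2}\mu(z_m/\sqrt m)+\xi_>,$$
and decompose the tail $\xi_>$ by \eqref{eq spectral}. Lemma~\ref{lem det} gives $k!\,|G_k|\leq(8\|\nu\|_k/n)^k$, where
\begin{equation}\label{eq nu}
\nu=\sum_{m\leq n^2}\frac{|z_m|^2}m+\sqrt{2n}\,|\xi_>|.
\end{equation}

For vectors $a_m$ in a Hilbert space and independent random signs, Khintchine's inequality says that $\||\sum\pm a_m|^2\|_k\leq(2k-1)\sum|a_m|^2$. The summands of $\xi_>$ are independent and symmetric, so by \eqref{eq moments}
$$\big\||\xi_>|^2\big\|_k\leq(2k-1)\sum_{m>n^2}\frac{\||z_m|^4\|_k}{2m^2}\leq2n\cdot\frac{(4n)^2}{2n^2}=16n.$$
Hence
$$\|\nu\|_k\leq3n(1+2\log n)+\sqrt{2n}\cdot4\sqrt n\leq9nL_n.\qedhere$$
\end{proof}

\section{Coefficients and roots of Riemann--Roch polynomials}\label{sec final}

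We now prove the theorems of the introduction. Write $Q_X(T)=\sum_kp_kT^k$, so that $p_k=r_km_X^k$, and put $p_{n+1}=0$. The log concavity inequalities for $(p_k)$ and for $(r_k)$ are equivalent.

\subsection{Positivity in the Bernstein basis}

\begin{proof}[Proof of Theorem~\ref{main1}]
By \eqref{eq RR3},
\begin{equation}\label{eq bernstein}
Q_X(T)=A_X\sum_{k=0}^n\beta_kT^k(T+4)^{n-k},\qquad\beta_k=\frac1{4^n}\binom nk\bE\,V(\alpha_-^k\alpha_+^{n-k}).
\end{equation}
Replacing $\xi'$ by $-\xi'$ shows that $\beta_k=\beta_{n-k}$. For real $A,B\in\Sym^2E$ put
$$f(A,B)=V\big(t(A-B,A-B)^k\,t(A+B,A+B)^{n-k}\big).$$
This polynomial is non-negative by Lemmas~\ref{lem pointwise}(1) and~\ref{lem t}(1). It is non-zero, since $\bE f(\xi,0)=1$ by Proposition~\ref{prop ward}.

By \eqref{eq spectral}, the first $n$ terms of the series $\xi$ can add up to any real tensor. So if we fix all later terms of $\xi$ and $\xi'$, then $f(\xi,\xi')$ is a non-zero real polynomial in the remaining Gaussian vectors. Thus $f(\xi,\xi')>0$ almost surely, and $\beta_k>0$.

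The theorem follows with $b_k=A_X\beta_k/m_X^n$. These numbers are rational because $m_X$ and the $r_k$ are.
\end{proof}

The next corollary complements the lower bound $p_k\geq\binom{n+k+1}{2k+1}A_X$ and the upper bound $A_X\leq1$ of \cite[Theorem~5.1 and Corollary~5.5]{jiang}.

\begin{cor}\label{cor bounds}
For $1\leq k\leq n$ we have $(n-k+1)p_{k-1}\leq4kp_k$. Moreover,
$$p_k\leq4^{n-k}\binom nkA_X\quad(0\leq k\leq n),\qquad A_X\geq\frac{2(n+1)}{4^n}.$$
\end{cor}

\begin{proof}
The first inequality is linear and holds for the coefficients of each $T^l(T+4)^{n-l}$, so it follows from \eqref{eq bernstein}. Iterating it, with $p_n=A_X$, gives the second. Finally, $\sum_k\beta_k=1$ and $\beta_0=\beta_n$, so $n+1=Q_X(0)=4^n\beta_0A_X\leq4^nA_X/2$.
\end{proof}

The last inequality is an equality for K3 surfaces. Better lower bounds are known for $n=2$ \cite[Section~2]{DJ} and $n=3$ \cite[Section~2]{FWWZ}.

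\subsection{The roots}
We prove a version of Theorem~\ref{main2} that also covers the derivatives of $Q_X$.

\begin{thm}\label{thm roots}
Put $r=n/(640L_n)$, and let $1\leq m\leq n$. Every root $T\in\bC$ of the $(n-m)$-th derivative of $Q_X$ satisfies
$$|T+2|<\max\big\{4m/r,\ 16\sqrt{m/r}\big\}.$$
\end{thm}

\begin{proof}
For even $k$ with $2\leq k\leq n$, define $g_k$ by $\rho(\tr R^k)=kg_kh^k$. Let $F(s)=\sum_kF_ks^k$ and $G(s)=\sum_kG_ks^k$. By Proposition~\ref{prop duflo}, modulo $s^{n+1}$ we have
$$F(s)G(s)=1,\qquad F(s)=\exp\Big(\sum_{k\ \mathrm{even}}g_ks^k\Big).$$
By Propositions~\ref{prop segre} and~\ref{prop chern}, we may apply Lemma~\ref{lem zerofree} with $a=5$ and $b=72L_n$. It gives $|g_k|\leq10r^{1-k}$.

Now put
$$\omega(s)=\sum_{k=0}^n\frac{(2s)^k}{k!}\,\bE\,V(t(\xi,\xi')^k).$$
We compute $\rho(\td^{1/2}(X))$ from the last and from the first expression in Lemma~\ref{lem levy}, using \eqref{eq ev} and Proposition~\ref{prop duflo}. The result is
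$$\omega(ih)=\exp\Big(\sum_{k\ \mathrm{even}}\zeta(k)g_kh^k\Big).$$
Thus $\omega(s)=\exp(\sum_{k\ \mathrm{even}}w_ks^k)$ modulo $s^{n+1}$, where
$$|w_k|\leq10\,\zeta(2)\,r^{1-k}\leq17r^{1-k}.$$

Let $P_m(x)$ be the coefficient of $s^m/m!$ in $e^{xs}\omega(s)$. Then $P_m'=mP_{m-1}$, and $Q_X(T)=A_XP_n(T+2)$ by \eqref{eq RR2}. So the $(n-m)$-th derivative of $Q_X$ is a non-zero multiple of $P_m(T+2)$, and Lemma~\ref{lem appell} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $m=n$ in Theorem~\ref{thm roots}. The maximum is $4n/r=2560L_n$, and $q=m_XT$.
\end{proof}

\subsection{Log concavity}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) For $1\leq k\leq n+1$ put $y_k=1+4p_k/p_{k-1}$. The inequality $p_k^2>p_{k-1}p_{k+1}$ is equivalent to $y_k>y_{k+1}$. By Corollary~\ref{cor bounds},
\begin{equation}\label{eq ylower}
y_k\geq\frac{n+1}k,\qquad y_{n+1}=1.
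\end{equation}

We next show that $y_k$ cannot drop too quickly. With $C_N$ as in Theorem~\ref{thm cheb}, let $M_k$ be the mean of $(N+1)^2$ for the weights $C_N\binom{N+k}{2k-1}$. The sum of these weights is $p_{k-1}$. The identity
$$2k(2k+1)\binom{N+k+1}{2k+1}=\big((N+1)^2-k^2\big)\binom{N+k}{2k-1}$$
has two consequences. First, $2k(2k+1)p_k/p_{k-1}=M_k-k^2$, that is, $k(2k+1)y_k=2M_k+k$. Second, for $k\leq n$, passing from $k$ to $k+1$ multiplies the weights by an increasing function of $N$, so $M_k\leq M_{k+1}$. Therefore
\begin{equation}\label{eq ydrop}
\frac{y_k}{y_{k+1}}<\frac{(k+1)(2k+3)}{k(2k+1)}<\Big(\frac{k+1}k\Big)^2\qquad(1\leq k\leq n).
\end{equation}

Put $\ell_k=\log\frac{k+1}k$. Let $s_k=1$ if $y_k>y_{k+1}$, and $s_k=-1$ otherwise; note that $s_n=1$. By \eqref{eq ydrop} we have $\log(y_k/y_{k+1})\leq(1+s_k)\ell_k$, with strict inequality for $k=n$. Sum over $l\leq k\leq n$ and use \eqref{eq ylower}. This gives
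$$\Sigma_l:=\sum_{k=l}^ns_k\ell_k>0\qquad(1\leq l\leq n).$$
Since $1/\ell_k$ is increasing, summation by parts yields
$$\sum_{k=l}^ns_k=\frac{\Sigma_l}{\ell_l}+\sum_{k=l+1}^n\Big(\frac1{\ell_k}-\frac1{\ell_{k-1}}\Big)\Sigma_k>0.$$
The left-hand side is an integer and $s_n=1$. Hence $\sum_{k=l}^{n-1}s_k\geq0$, as claimed.

(2) Put $m=n-k+1$, and let $f$ be the $(k-1)$-th derivative of $Q_X$. By assumption $m/r\leq0.0064$. By Theorem~\ref{thm roots}, the roots $T_1,\dots,T_m$ of $f$ satisfy $|T_l+2|<1.28<\sqrt2$. So $|\arg(-T_l)|<\pi/4$, and
$$\frac{f'(0)^2-f(0)f''(0)}{f(0)^2}=\sum_{l=1}^m\operatorname{Re}\frac1{T_l^2}>0.$$
This says that $kp_k^2>(k+1)p_{k-1}p_{k+1}$, which implies the claim.
\end{proof}

\begin{remark}\label{rem gap}
By Theorem~\ref{main4}, the polynomial $V((Th+\alpha_+)^n)$ satisfies all of Newton's inequalities for each value of $\xi+\xi'$. By \eqref{eq RR1}, $Q_X/A_X$ is the average of these polynomials. Averaging does not preserve log concavity in general, and we do not know how to control it in all degrees. The logarithm in Theorems~\ref{main2} and~\ref{main3}(2) has a single source, the harmonic sum in \eqref{eq nu}. A bound $|G_k|\leq C^k/k!$ with an absolute constant $C$ would remove it from both.
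\end{remark}

\appendix

\section{Two lemmas on polynomials}

\begin{lem}\label{lem zerofree}
Let $F=\sum_{k=0}^nF_ks^k$ and $G=\sum_{k=0}^nG_ks^k$ be complex polynomials, where $n\geq1$, such that $F_0=1$ and $FG=1$ modulo $s^{n+1}$. Assume that $|F_k|\leq a^k/k!$ and $|G_k|\leq b^k/k!$ for all $k$, and let $0<r\leq n/(8(a+b))$. Then the Taylor coefficients $g_k$ of $\log F$ satisfy $|g_k|\leq2ar^{1-k}$.
\end{lem}

\begin{proof}
For $|s|\leq r$ we have
$$|F(s)G(s)-1|\leq\sum_{k>n}\frac{(n/8)^k}{k!}\leq\sum_{k\geq2}(e/8)^k<1.$$
So $F$ has no zero on this disc, and $g=\log F$ is holomorphic near it, with $g(0)=0$ and $\operatorname{Re}g\leq ar$. For $k\geq1$,
$$-g_kr^k=\frac1\pi\int_0^{2\pi}\big(ar-\operatorname{Re}g(re^{i\varphi})\big)e^{-ik\varphi}\,d\varphi.$$
The function in parentheses is non-negative and has mean $ar$. Hence $|g_k|r^k\leq2ar$.
\end{proof}

\begin{lem}\label{lem appell}
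Let $r>0$, and let $w_2,w_4,\dots$ be complex numbers with $|w_k|\leq17r^{1-k}$. Define polynomials $P_m$ by
$$\exp\Big(xs+\sum_{k\geq2\ \mathrm{even}}w_ks^k\Big)=\sum_{m\geq0}P_m(x)\frac{s^m}{m!}.$$
If $m\geq1$ and $|x|\geq\max\{4m/r,16\sqrt{m/r}\}$, then $P_m(x)\neq0$.
\end{lem}

\begin{proof}
We have $P_0=1$, and differentiation in $s$ gives
$$P_{l+1}=xP_l+\sum_{\substack{2\leq k\leq l+1\\k\ \mathrm{even}}}kw_k\frac{l!}{(l+1-k)!}P_{l+1-k}.$$
It is enough to prove that $|P_{l+1}(x)|\geq\frac{|x|}2|P_l(x)|$ for $0\leq l<m$. We use induction on $l$. The induction hypothesis gives $|P_{l+1-k}(x)|\leq(2/|x|)^{k-1}|P_l(x)|$. Put $y=2m/(r|x|)$, so that $y\leq1/2$. The sum in the recurrence then has absolute value at most
$$17\,|P_l(x)|\sum_{k\geq2\ \mathrm{even}}ky^{k-1}=\frac{34y}{(1-y^2)^2}|P_l(x)|\leq64y\,|P_l(x)|.$$
Since $|x|^2\geq256m/r$, we have $64y\leq|x|/2$. This completes the induction.
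\end{proof}

\end{document}
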